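# An exact design criterion for asymptotic normality in generalized linear models

Claude

*Autonomous unpublished manuscript*

## Abstract

General theories of maximum likelihood with $p$ parameters and $n$ observations require $p^2/n\to0$, yet in several structured models the estimator is asymptotically normal with $p$ almost as large as $n$. We identify the property of the design that separates these cases. It is a single number $B$, a weighted absolute row sum of the hat matrix. For smooth convex losses with bounded scores, and for fixed or random designs, we prove a finite-sample expansion whose error is controlled by $B$ and the maximal leverage $h$. For logistic regression with $h\log n\to0$, the condition $B\to0$ is necessary and sufficient for uniform consistency and asymptotic normality over all signs of the linear predictors. As an application, the maximum likelihood estimator in every hierarchical log-linear model of bounded order, for a table with a fixed number of variables and comparable cell probabilities, is asymptotically normal once $n\ge Cp\log p$. This order is optimal. We also treat binary regression with overlapping fixed effects and series estimation with non-local bases.

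## 1 Introduction

Generalized linear models with many parameters arise in contingency tables, in panels and networks with fixed effects, and in series estimation. Inference usually rests on a normal approximation to the maximum likelihood estimator (MLE), so one would like to know for which designs this approximation holds. For least squares, Huber (1973) gave a complete answer: all contrasts are asymptotically normal, for all error laws with finite variance, exactly when the maximal leverage $h$ tends to zero. For nonlinear estimators he obtained only the sufficient condition $hp^2\to0$.

Much work has gone into improving this condition. Haberman (1977) studied log-linear models with small expected counts. Portnoy (1985) and Mammen (1989) treated robust regression, and Mammen isolated a bias term involving the leverages. Portnoy (1988) proved normality in exponential families when $p^2/n\to0$ and showed that this cannot be improved in general. The same quadratic barrier appears in He and Shao (2000), Gauss and Nagler (2024) and Lin et al. (2024). When $p$ is proportional to $n$, a different theory applies to designs with independent entries (El Karoui et al., 2013; Lei et al., 2018; Sur and Candès, 2019).

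Some designs do not obey the barrier. In the Bradley–Terry model (Simons and Yao, 1999; Gao et al., 2023) and the $\beta$-model (Chatterjee et al., 2011; Yan and Xu, 2013), the classical approximation survives with $p^2$ comparable to $n$ or far larger. The proofs use the particular form of the information matrix and do not say what a general design must satisfy. For sparse contingency tables, Koehler (1986) treats models with closed-form estimates, and Fienberg and Rinaldo (2012) describe the general case as poorly understood. For series M-estimators, Cattaneo et al. (2024) allow $p$ close to $n$ when the problem splits into independent cells, but need $p^2/n\to0$, up to logarithms, for connected bases such as splines.

To our knowledge, no condition has been available that is both necessary and sufficient for a given sequence of designs. We provide one, through three results.

- We prove a uniform error bound and a linear expansion for smooth convex M-estimators under arbitrary fixed or random designs. When the leverages are comparable, the requirement is that $\Lambda^2h$ and $h\log n$ be small, where $\Lambda$ is the $\ell_\infty$ operator norm of the weighted least squares projection.
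- For logistic regression we prove the converse, design by design. Every threshold between $n\gg p$ and $n\gg p^2$ occurs, up to the logarithm needed for existence.
- We show that $\Lambda$ is bounded in hierarchical models for multiway tables. This gives asymptotic normality at the optimal sample size $p\log p$, without decomposability.

Table 1 places these results among earlier ones.

| Results | Models | Designs | Growth condition |
|---|---|---|---|
| Huber (1973) | robust regression | arbitrary, fixed | $hp^2\to0$ |
| Portnoy (1988) | exponential families | i.i.d. | $p^2/n\to0$ |
| He and Shao (2000) | smooth M-estimators | moment conditions | $p^2\log p/n\to0$ |
| Gao et al. (2023) | Bradley–Terry | Erdős–Rényi | $p/n\to0$, up to logarithms |
| Cattaneo et al. (2024) | series M-estimators | connected local bases | $p^2/n\to0$, up to logarithms |
| This work | smooth convex losses | arbitrary | $B\to0$, $h\log n$ small |

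*Table 1: Growth conditions for linear expansions or normal limits. The classes of losses are not nested.*

Section 2 defines the model and the quantity $B$. Section 3 states the results and Section 4 applies them. Section 5 proves the main theorem from one lemma, and Section 6 discusses limitations. The remaining proofs are in the appendices.

## 2 Convex regression models

We observe independent pairs $Z_i=(X_i,\rho_i)$, $i\in[n]$. The vector $X_i$ lies in a deterministic compact set $\mathcal X_i\subset\mathbb R^p$, and $\rho_i:\mathbb R\to\mathbb R$ is a random convex function. The estimator is

$$\hat\theta=\arg\min_{\theta\in\mathbb R^p}\sum_{i=1}^n\rho_i(X_i^\top\theta),$$

with $\hat\theta=0$ if there is no unique minimizer. In a generalized linear model with known offsets $o_i$ and a reference parameter $\beta^\circ$, the loss $\rho_i(t)$ is the negative log-likelihood at the linear predictor $o_i+X_i^\top\beta^\circ+t$. Then $\hat\theta=\hat\beta-\beta^\circ$. A fixed design has $\mathcal X_i=\{x_i\}$. Put

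$$\xi_i=\rho_i'(0),\qquad W_i=\rho_i''(0),\qquad S=\sum_i\xi_iX_i,\qquad J=\sum_i\mathbb E[W_iX_iX_i^\top].$$

**Definition 1 (Regular model).** Let $\kappa\ge1$ and $r=1/(2\kappa)$. The model is *$\kappa$-regular* if the following hold.

(A1) $|\xi_i|\le\kappa$ and $W_i\le\kappa$ almost surely.

(A2) Almost surely, $\rho_i$ is twice differentiable on $[-r,r]$, and $|\rho_i''(t)-\rho_i''(t')|\le\kappa W_i|t-t'|$ there.

(A3) $J$ is positive definite and $\sum_i\mathbb E[\xi_i^2X_iX_i^\top]\preceq\kappa J$.

Condition (A2) is a local form of generalized self-concordance (Bach, 2010). A correctly specified logistic model with $J\succ0$ is $2$-regular. Logit and probit models with bounded reference predictors and $J\succ0$ are regular even when misspecified.

Write $K(c,x)=c^\top J^{-1}x$ and $\sigma(c)=K(c,c)^{1/2}$. Let $\mathcal X=\bigcup_i\mathcal X_i$ and $\|\theta\|_{\mathcal X}=\max_{x\in\mathcal X}|x^\top\theta|$. Suprema of ratios are taken over nonzero vectors.

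**Definition 2 (Design quantities).** The leverages are $h_i=\max_{x\in\mathcal X_i}\sigma(x)^2$ and $h=\max_ih_i$. For $c\ne0$, set

$$B(c)=\frac1{\sigma(c)}\sum_ih_i\,\mathbb E\big[W_i|K(c,X_i)|\big],\qquad B=\sup_{x\in\mathcal X}B(x).$$

The *Lebesgue constant* is $\Lambda=\sup_{x\in\mathcal X}\sum_i\mathbb E[W_i|K(x,X_i)|]$.

The number $\Lambda$ is the sup-norm operator norm of the weighted least squares projection onto the model. It is familiar from the analysis of approximation bias in linear series regression (Huang, 2003; Belloni et al., 2015; Chen and Christensen, 2015).

**Remark 1.** For a fixed design with weights bounded above and below and hat matrix $H$,

$$B\asymp\max_i H_{ii}^{-1/2}\sum_j|H_{ij}|H_{jj}.$$

In logistic regression with link $F$ and true predictors $\eta_i$, the first-order bias of $c^\top\hat\beta$ is $-\frac12\sum_iK(c,x_i)F''(\eta_i)h_i$ (Cordeiro and McCullagh, 1991). So $B(c)$ bounds this bias, in units of the standard error, with no credit for cancellation.

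## 3 Main results

Two more quantities are needed. The first,

$$\Delta=\sup_{x\in\mathcal X}\frac{|K(x,\mathbb ES)|}{\sigma(x)},$$

measures misspecification and vanishes when $\beta^\circ$ is the true parameter. For the second, fix a finite set $\mathcal X_0\subset\mathcal X$ with $\|\theta\|_{\mathcal X}\le2\max_{x\in\mathcal X_0}|x^\top\theta|$ for all $\theta$, and let $N=\max\{n,|\mathcal X_0|,3\}$. For a fixed design with $n\ge3$ we can take $N=n$.

**Assumption 1.** $h(\log N+\Delta^2)\le\varepsilon_0$.

The logarithm cannot be removed. With $p$ groups of $m$ fair coin tosses, $h\asymp1/m$, and the MLE exists with high probability only if $m\gtrsim\log p$.

**Assumption 2.** $B(1+\Delta)\le\varepsilon_0$.

**Theorem 1 (Uniform error and linear expansion).** *For each $\kappa\ge1$ there are $\varepsilon_0,C>0$, depending only on $\kappa$, with the following property. In a $\kappa$-regular model satisfying Assumptions 1–2, there is an event $\mathcal E$ of probability at least $1-3N^{-2}$ on which the minimizer exists, is unique, and satisfies*

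$$\|\hat\theta\|_{\mathcal X}\le C\sqrt h\,\big(\sqrt{\log N}+\Delta\big).\tag{3.1}$$

*Moreover, for every $c\neq0$,*

$$\mathbb E\Big[\mathbf 1_{\mathcal E}\,\big|c^\top\hat\theta+K(c,S)\big|\Big]\le C\sigma(c)\Big\{\sqrt h\,(1+\Delta)+B(c)(1+\Delta)^2\Big\}.\tag{3.2}$$

The dimension does not appear in these bounds. For random designs, $B$ is computed from the distribution of the design, and no bound on the realized hat matrix is assumed. Let $\tau(c)^2=\operatorname{Var}K(c,S)$, which equals $\sigma(c)^2$ for a correctly specified likelihood.

**Corollary 1 (Asymptotic normality).** *In the setting of Theorem 1, suppose that $\Delta\le1$ and $\tau(c)^2\ge\sigma(c)^2/\kappa$. Then*

$$\sup_z\big|\mathbb P\{c^\top\hat\theta\le z\tau(c)\}-\Phi(z)\big|\le C\Big\{\big(\sqrt h+B(c)\big)^{1/2}+\frac{|K(c,\mathbb ES)|}{\sigma(c)}\Big\}.$$

We next show that $B$ is the right quantity. Consider logistic regression with fixed nonzero design vectors $x_i$ spanning $\mathbb R^p$:

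$$\mathbb P(Y_i=1)=F(\eta_i),\qquad \eta_i=o_i+x_i^\top\beta^*,\qquad F(t)=\frac{e^t}{1+e^t}.$$

Fix $a\ge1$, independent of $n$, and numbers $\ell_i\in[1/a,a]$. Call $(o,\beta^*)$ *admissible* if $|\eta_i|=\ell_i$ for all $i$. Since $F'$ is even, all admissible pairs have the same Fisher information, and hence the same $\sigma$, $h$ and $B(\cdot)$.

**Theorem 2 (Exact criterion).** *Suppose that $n\to\infty$ and $h\log n\to0$. Let $\mathcal C_n$ be any set of nonzero vectors containing $x_1,\dots,x_n$. The following are equivalent.*

*(i) $\sup_{c\in\mathcal C_n}B(c)\to0$.*

*(ii) For every sequence of admissible pairs, the MLE exists with probability tending to one, $\max_i|x_i^\top(\hat\beta-\beta^*)|\to0$ in probability, and*

$$\sup_{c\in\mathcal C_n}\sup_z\big|\mathbb P\{c^\top(\hat\beta-\beta^*)\le z\sigma(c)\}-\Phi(z)\big|\to0.$$

Taking $\mathcal C_n=\{x_1,\dots,x_n\}$ gives the criterion $B\to0$ for fitted values. Taking $\mathcal C_n=\mathbb R^p\setminus\{0\}$ gives the criterion for all contrasts. When (i) fails, the theorem asserts failure for some signs of the $\eta_i$. For other signs the bias may cancel.

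**Corollary 2 (Simple bounds).** *For a fixed design, $B(c)\le\sqrt{hp}$ for all $c\ne0$. For any design with $\sigma(x)^2\ge h/\kappa$ on $\mathcal X$,*

$$\kappa^{-1}\Lambda\sqrt h\le B\le\sqrt\kappa\,\Lambda\sqrt h .$$

Thus, when all leverages are of order $p/n$, the criterion for fitted values is $\Lambda^2p/n\to0$. The quadratic barrier is the worst case $\Lambda\asymp\sqrt p$.

**Remark 2.** The intermediate cases occur. Take a block-diagonal design with $p/k$ identical blocks, each a $\pm1$ orthogonal array of strength four with $k$ columns, and take all $\ell_i$ equal. Such arrays exist with $O(k^2)$ rows (Hedayat et al., 1999) and can be replicated. For a fixed row $x$ and a uniformly chosen row $y$ of the same block, $\mathbb E(x^\top y)^2=k$ and $\mathbb E(x^\top y)^4\le3k^2$. Hence $\Lambda=\mathbb E|x^\top y|\asymp\sqrt k$, and the criterion is $kp/n\to0$.

Standard errors can be computed from the observed information. Let $\hat\sigma(c)^2=c^\top\{\sum_i\rho_i''(X_i^\top\hat\theta)X_iX_i^\top\}^{-1}c$.

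**Theorem 3 (Confidence intervals).** *Consider $\kappa$-regular models with $\mathbb ES=0$, $h\log N\to0$ and $B\le\varepsilon_0$. If $B(c)\to0$ and $\tau(c)/\sigma(c)\to1$, then for each $\alpha\in(0,1)$,*

$$\mathbb P\big\{|c^\top\hat\theta|\le z_{1-\alpha/2}\,\hat\sigma(c)\big\}\to1-\alpha .$$

## 4 Examples

The first two examples concern a $d$-way table $\Omega=[m_1]\times\dots\times[m_d]$, with $d$ fixed and $m_j\ge2$. Let $\mathcal F$ be a family of subsets of $[d]$ that contains all singletons and is closed under taking subsets. The hierarchical model is

$$\mathcal M=\Big\{y\mapsto\sum_{A\in\mathcal F}f_A(y_A)\Big\},\qquad p=\dim\mathcal M .$$

Note that $|\Omega|\le p^d$. Fix a basis of $\mathcal M$, and let $x_y$ be the design vector of cell $y$. Constants in these two examples depend only on $d$ and a bound $a\ge1$.

**Lemma 1.** *Let $J=\sum_yw_yx_yx_y^\top$, where $w_y/\bar w\in[1/a,a]$ for some $\bar w>0$. Then the $\ell_2(w)$-orthogonal projection onto $\mathcal M$ has $\ell_\infty$ operator norm at most $C$, and $\sigma(x_y)^2\asymp p/(\bar w|\Omega|)$ for all $y$.*

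**Example 1 (Sparse log-linear models).** Draw $n$ cells independently from a distribution $\pi$ with $\log\pi\in\mathcal M$ and $|\Omega|\pi_y\in[1/a,a]$. Suppose that $n\ge Cp\log p$. Then, with probability at least $1-3n^{-2}$, the MLE exists and

$$\max_y|\log\hat\pi_y-\log\pi_y|\le C\sqrt{\frac{p\log n}{n}} .$$

With $J=n\sum_y\pi_yx_yx_y^\top$ and $p\to\infty$, uniformly in $y$,

$$\frac{\log\hat\pi_y-\log\pi_y}{\sigma(x_y)}\Rightarrow\mathcal N(0,1).$$

A contrast $\sum_yc_y\log\hat\pi_y$ with $\sum_yc_y=0$, such as a log odds ratio, is asymptotically normal with standard deviation $\sigma=\sigma(\sum_yc_yx_y)$ whenever $p\sum_y|c_y|/(n\sigma)\to0$.

To see this, observe that $\log(\hat\pi/\pi)$ minimizes

$$-\sum_{i=1}^ng(y_i)+n\sum_y\pi_ye^{g(y)}\qquad\text{over }g\in\mathcal M,$$

where the $y_i$ are the sampled cells. Each draw is an observation with loss $-t$. Split the term $n\pi_ye^t$ into $\lceil n\pi_y\rceil$ equal deterministic observations. This model is $2$-regular with $\mathbb ES=0$, and $\log N\asymp\log n$. Lemma 1 and Corollary 2 give $h\asymp p/n$ and $B\lesssim\sqrt{p/n}$, so Assumptions 1–2 hold. For $c=\sum_yc_yx_y$ we have

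$$B(c)\le\frac{h\Lambda\sum_y|c_y|}{\sigma(c)},\qquad \tau(c)^2=\sigma(c)^2-\frac{(\sum_yc_y)^2}{n},$$

the latter because constants belong to $\mathcal M$. Now apply Theorem 1 and Corollary 1.

The order $p\log p$ is optimal. The largest margin has $M\ge2^{-d}p$ cells, each of probability at most $a/M$. If $n\le M\log M/(2a)$, the expected number of empty marginal cells is at least $M^{1/2-o(1)}$. The indicators of emptiness are negatively correlated, so some marginal cell is empty with probability tending to one, and the MLE then does not exist.

For the $m\times m\times m$ model with no three-factor interaction, $Cm^2\log m$ observations therefore suffice, so almost every cell may be empty. The condition $p^2/n\to0$ would ask for $n\gg m^4$.

**Example 2 (Overlapping fixed effects).** Observe cell $y$ with probability $q_y\in[q/a,aq]$, independently over cells, and let $\bar n=q|\Omega|$. An observed cell yields a binary response with success probability $F(\eta_y)$. Here $F$ is the logistic or normal distribution function, $\eta\in\mathcal M$, and $\|\eta\|_\infty\le a$. Give unobserved cells zero loss. The model is regular with $\mathbb EW_y\asymp q$ and $\log N\asymp\log p$, so Lemma 1 applies. If $\bar n\ge Cp\log p$ and $p\to\infty$, then

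$$\max_y|\hat\eta_y-\eta_y|=O_{\mathbb P}\Big(\sqrt{\frac{p\log p}{\bar n}}\Big),\qquad\frac{\hat\eta_y-\eta_y}{\sigma(x_y)}\Rightarrow\mathcal N(0,1).$$

Now add a fixed number of bounded covariates $z_y$ with slope $\gamma$, keeping the linear predictors bounded. Assume that their residuals from $\mathcal M$ have an average Gram matrix bounded below. The weighted residuals $\tilde z_y$ are bounded by Lemma 1, and $G=\sum_y\mathbb E[W_y]\tilde z_y\tilde z_y^\top\asymp\bar nI$. The kernel $K$ gains the term $\tilde z_y^\top G^{-1}\tilde z_{y'}$, which leaves the orders of $h$ and $\Lambda$ unchanged.

For the vector $c$ that extracts a slope coefficient, $K(c,x_y)$ is a coordinate of $G^{-1}\tilde z_y$. Hence $\sigma(c)\asymp\bar n^{-1/2}$ and $B(c)\lesssim p/\sqrt{\bar n}$, and (3.2) gives

$$\hat\gamma-\gamma=O_{\mathbb P}\big(\bar n^{-1/2}+p/\bar n\big).$$

This is the order predicted heuristically by Fernández-Val and Weidner (2018), here for every hierarchical structure and for sparse designs. For three-way Poisson models, see Weidner and Zylkin (2021).

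**Example 3 (Series logistic regression).** Let $(T_i,Y_i)$ be i.i.d. with $\mathbb P(Y=1\mid T=t)=F(\eta(t))$, where $F$ is logistic, $\eta$ is bounded, and the density of $T$ is bounded above and below. We fit $\eta$ in a $p$-dimensional space with $\sigma(x)^2\asymp p/n$ on $\mathcal X$ and $|\mathcal X_0|=O(p)$. As reference we use an element $\eta^\circ$ of this space with $\|\eta^\circ-\eta\|_\infty\le\omega\le1$.

Since $|\mathbb E[\xi_i\mid T_i]|\le C\omega W_i$, we have $\Delta\lesssim\Lambda\omega\sqrt{n/p}$. If $p\log n/n$, $\Lambda^2p/n$ and $\Lambda^2\omega$ are sufficiently small, Theorem 1 gives, with probability at least $1-3n^{-2}$,

$$\|\hat\eta-\eta\|_\infty\lesssim\sqrt{\frac{p\log n}{n}}+\Lambda\omega .$$

If also $\Lambda^2p/n\to0$ and $\Lambda\omega\sqrt{n/p}\to0$, then $\Delta\to0$ and $\tau/\sigma\to1$. Corollary 1 then gives pointwise asymptotic normality of $\hat\eta-\eta$.

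*Trigonometric polynomials.* Suppose that $T$ has a Hölder density on the circle and $\eta\in C^\nu$ with $\nu>0$. A de la Vallée Poussin mean $\eta^\circ$ has $\omega\lesssim p^{-\nu}$ and a uniformly bounded Hölder norm. Bernstein's inequality supplies $\mathcal X_0$, and Appendix C.4 shows that $\Lambda\lesssim\log p$. The error is therefore $O_{\mathbb P}(\sqrt{p\log n/n}+p^{-\nu}\log p)$ whenever $p\to\infty$ and $p\log^2p/n\to0$.

*Splines.* For tensor-product splines of fixed order with uniform knots on $[0,1]^d$, the projection is sup-norm bounded uniformly over weights bounded above and below (Huang, 2003). So $\Lambda=O(1)$, and $\omega\lesssim p^{-\nu/d}$ for $\nu$ at most the spline order. With $p\asymp(n/\log n)^{d/(2\nu+d)}$, the estimator attains the optimal rate $(\log n/n)^{\nu/(2\nu+d)}$ of Stone (1982). This includes the range $\nu\le d/2$, which a condition $p^2/n\to0$ excludes.

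## 5 Proof of Theorem 1

We treat the fluctuation and the mean of the estimator separately. The fluctuation is controlled by resampling one observation at a time, and this step does not involve $B$. The mean satisfies a quadratic inequality with leading coefficient $B$. To close that inequality, we scale the noise continuously from zero to its true size. Leave-one-out perturbations and Poincaré-type inequalities have been used for M-estimators by El Karoui et al. (2013) and Lei et al. (2018), under independence assumptions on the entries of the design.

By a linear change of coordinates, assume $J=I$. Then $K(c,x)=c^\top x$ and $\sigma(c)=|c|$. Constants $C$ depend only on $\kappa$, and $\varepsilon_0$ is chosen small in terms of them. Since $1\le p=\operatorname{tr}J\le\kappa nh$, we have $p\le N$ and $h\ge1/(\kappa N)$. By Assumption 1, $N$ may be taken as large as needed.

Define $\varphi_i$ by $\varphi_i(0)=0$ and $\varphi_i'(t)=\rho_i''(\max\{-r,\min\{t,r\}\})$. Then $\rho_i'=\xi_i+\varphi_i$ on $[-r,r]$. By (A2), for all $t,e\in\mathbb R$,

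$$\tfrac12W_i\le\varphi_i'(t)\le\tfrac32W_i,\qquad|\varphi_i(t+e)-\varphi_i(t)-\varphi_i'(t)e|\le\tfrac12\kappa W_ie^2.\tag{5.1}$$

Let $\hat J=\sum_iW_iX_iX_i^\top$, and define the events

$$\mathcal D_0=\{\hat J\succeq I/4\},\qquad\mathcal D=\Big\{\hat J\succeq I/2,\ \sum_i(W_i+\xi_i^2)X_iX_i^\top\preceq6\kappa I\Big\}.$$

We use the matrix Chernoff bounds (Tropp, 2012). Let $M$ be a sum of independent positive semidefinite $p\times p$ matrices of norm at most $R$, with $\mu_1I\preceq\mathbb EM\preceq\mu_2I$. Then, for $0<t<1$ and $t>0$ respectively,

$$\mathbb P\{\lambda_{\min}(M)\le(1-t)\mu_1\}\le pe^{-t^2\mu_1/(2R)},\qquad\mathbb P\{\lambda_{\max}(M)\ge(1+t)\mu_2\}\le pe^{-t^2\mu_2/((2+t)R)}.\tag{5.2}$$

By (A1), (A3) and Assumption 1,

$$\mathbb P(\mathcal D^c)\le2pe^{-1/(8\kappa h)}\le N^{-200}.\tag{5.3}$$

For $s\in[0,1]$, put

$$\Psi_s(\vartheta)=\sum_i\{s\xi_i+\varphi_i(X_i^\top\vartheta)\}X_i .$$

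On $\mathcal D_0$, this is the gradient of a $\frac18$-strongly convex function. It therefore has a unique zero $\theta_s$, and

$$|\vartheta-\theta_s|\le8|\Psi_s(\vartheta)|\quad\text{for all }\vartheta.\tag{5.4}$$

Set $\theta_s=0$ outside $\mathcal D_0$. Since $|S|\le\kappa n\sqrt h\le N/8$, we have on every sample

$$\theta_0=0,\qquad|\theta_s-\theta_{s'}|\le N|s-s'|,\qquad|\theta_s|\le N.\tag{5.5}$$

Finally, define

$$b_s=\mathbb E\theta_s,\qquad u_s=\sup_{x\in\mathcal X}\frac{|x^\top b_s|}{|x|},\qquad G_s=\min\{\|\theta_s\|_{\mathcal X},r\},\qquad\mathcal G_s=\mathcal D\cap\{G_s<r\}.$$

**Lemma 2.** *Suppose that $\mathbb EG_s\le r/2$. Then, for every $c\ne0$:*

1. $\mathbb P(\mathcal G_s^c)\le N^{-29}$;
2. $\mathbb P\{|c^\top(\theta_s-b_s)|>C|c|\sqrt{\log N}\}\le2N^{-3}$;
3. $|c^\top(b_s+s\,\mathbb ES)|\le C|c|\{B(c)(1+u_s^2)+N^{-20}\}$;
4. $\mathbb E|c^\top(\theta_s+sS)|\le C|c|\{B(c)(1+u_s^2)+\sqrt h\,(1+u_s)\}$.

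The lemma is proved in Appendix A. To deduce the theorem, write $D=1+\Delta$ and

$$\mathcal S=\{s\in[0,1]:\ \mathbb EG_s\le r/2,\ u_s\le2D\}.$$

By (5.5), both $\mathbb EG_s$ and $u_s$ are continuous in $s$ and vanish at zero. So $\mathcal S$ is closed and nonempty.

Let $s\in\mathcal S$. Applying part 3 with $c\in\mathcal X$ and using Assumption 2, we get

$$u_s\le\Delta+C(5BD^2+N^{-20})\le\tfrac32D .$$

By part 2 and a union bound over $\mathcal X_0$, with probability at least $1-2N^{-2}$,

$$\|\theta_s\|_{\mathcal X}\le2\sqrt h\,\big(2D+C\sqrt{\log N}\big).\tag{5.6}$$

By Assumption 1, the right side is at most $r/8$, so $\mathbb EG_s\le r/4$. Both inequalities defining $\mathcal S$ are therefore strict. Hence $\mathcal S$ is also open in $[0,1]$, and $\mathcal S=[0,1]$.

Let $\mathcal E$ be the intersection of $\mathcal G_1$ with the event (5.6) at $s=1$. Its probability is at least $1-3N^{-2}$. On $\mathcal E$ we have $\|\theta_1\|_{\mathcal X}<r$, so $\Psi_1$ agrees near $\theta_1$ with the gradient of the original objective. That objective is convex and has a positive definite Hessian at $\theta_1$, so $\theta_1$ is its unique minimizer. Now (5.6) gives (3.1), and part 4 gives (3.2). ∎

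## 6 Discussion

The sufficiency results require bounded scores and a Lipschitz second derivative. They cover the usual smooth models for categorical data, but not quantile regression or losses with heavy-tailed scores. The converse is proved for logistic regression, and it uses offsets to vary the signs of the skewness while keeping the information fixed. A criterion for one given sign pattern would have to account for cancellation in the bias, and we do not have one.

Theorem 2 characterizes consistency and normality jointly. With comparable leverages, the first-order bias of a fitted value is $O(\Lambda h)$, whereas our proof needs $\Lambda^2h$ to be small. It remains open which designs admit uniform consistency between these two conditions.

## Appendix A: Proof of Lemma 2

Fix $s$ and drop it from the subscripts. Let $\tilde Z_1,\dots,\tilde Z_n$ be an independent copy of the data, and let $\tilde{\mathbb E}$ integrate over this copy only. A superscript $(i)$ means that $Z_i$ is replaced by $\tilde Z_i$. Put

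$$\delta_i=\theta^{(i)}-\theta,\qquad\Gamma=\sum_i\tilde{\mathbb E}[\delta_i\delta_i^\top].$$

We rely on two lemmas, both proved in Appendix B.

**Lemma 3.** *On $\mathcal D$, we have $|\delta_i|\le C\sqrt{h_i}\,(1+\|\theta\|_{\mathcal X})$. On $\mathcal D\cap\{\|\theta\|_{\mathcal X}\le1\}$, we have $\Gamma\preceq CI$.*

**Lemma 4.** *Let $f=f(Z_1,\dots,Z_n)$ take values in an interval of length $L$, and let $V(f)=\sum_i\tilde{\mathbb E}(f-f^{(i)})_+^2$. Suppose that $\mathbb P\{V(f)>v\}\le\varepsilon$, and that $\lambda>0$ satisfies $nL^2\varepsilon e^{\lambda L}\le v$. Then, for $t\ge0$,*

$$\mathbb P(f-\mathbb Ef\ge t)\le\exp(-\lambda t+2v\lambda^2).$$

**Part 1.** We first show that $V(G)\le Ch$ on $\mathcal D$.

If $\|\theta\|_{\mathcal X}\le1$, choose $x\in\mathcal X$ with $|x^\top\theta|=\|\theta\|_{\mathcal X}$. Then $(G-G^{(i)})_+\le|x^\top\delta_i|$, so $V(G)\le x^\top\Gamma x\le Ch$.

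If $\|\theta\|_{\mathcal X}>1$, Lemma 3 gives $\|\delta_i\|_{\mathcal X}\le Ch\|\theta\|_{\mathcal X}\le\frac12\|\theta\|_{\mathcal X}$. Then $\|\theta^{(i)}\|_{\mathcal X}\ge1/2\ge r$, so $V(G)=0$.

Apply Lemma 4 with $L=r$, $v=Ch$, $\varepsilon=N^{-200}$ and $\lambda=120r^{-1}\log N$. Its hypothesis holds because $N^{-79}\le Ch$. Since $\mathbb EG\le r/2$,

$$\mathbb P(G=r)\le\exp\{-60\log N+Ch\log^2N\}\le N^{-30}.$$

Together with (5.3), this proves part 1.

**Part 2.** Lemma 3 and (5.5) give

$$|\delta_i|\le C\sqrt{h_i}+2N\mathbf 1_{\mathcal G^c},\qquad\mathbb E\Gamma\preceq(C+4N^3N^{-29})I\preceq CI.\tag{A.1}$$

The Efron–Stein inequality, $\operatorname{Var}f\le\frac12\sum_i\mathbb E(f-f^{(i)})^2$, then yields

$$\operatorname{Var}(c^\top\theta)\le C|c|^2\quad\text{for all }c.\tag{A.2}$$

Take $|c|=1$, and let $v\ge1$ be a constant with $\Gamma\preceq vI$ on $\mathcal G$. Let $f$ be $c^\top(\theta-b)$ clipped to $[-M,M]$, where $M^2=96v\log N$. Then $V(f)\le v$ on $\mathcal G$, and $|\mathbb Ef|\le C\le M/2$ by (A.2).

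Apply Lemma 4 with $L=2M$, $\varepsilon=N^{-29}$ and $\lambda=M/(8v)$. Here $e^{\lambda L}=N^{24}$, so its hypothesis holds for large $N$. We obtain

$$\mathbb P\{c^\top(\theta-b)\ge M\}\le\mathbb P(f-\mathbb Ef\ge M/2)\le e^{-M^2/(32v)}=N^{-3}.$$

Replacing $c$ by $-c$ completes part 2.

**Parts 3 and 4.** Put $t_i=X_i^\top\theta$ and

$$q_i=\varphi_i(t_i)-W_it_i,\qquad v_i=W_i(c^\top X_i)X_i-\mathbb E[W_i(c^\top X_i)X_i].$$

On $\mathcal D_0$, the equation $\Psi(\theta)=0$ reads $sS+\hat J\theta+\sum_iq_iX_i=0$. Also $\sum_iv_i=(\hat J-I)c$. Since $\theta=0$ outside $\mathcal D_0$, on every sample

$$c^\top(\theta+sS)=-\underbrace{\sum_iv_i^\top\theta^{(i)}}_{R_1}+\underbrace{\sum_iv_i^\top\delta_i}_{R_2}-\underbrace{\sum_iq_i\,c^\top X_i}_{R_3}+s\,c^\top S\,\mathbf 1_{\mathcal D_0^c}.\tag{A.3}$$

The last term has expected absolute value at most $|c|N^{-199}$.

The vector $\theta^{(i)}$ is independent of $Z_i$ and has the law of $\theta$. By (A.2), for any vector $z$ that is a function of $Z_i$,

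$$\mathbb E[(z^\top\theta^{(i)})^2\mid Z_i]\le C|z|^2+(z^\top b)^2.\tag{A.4}$$

For $z=X_i$, the right side is at most $C(1+u^2)h_i$.

*The term $R_3$.* By (5.1), $|q_i|\le\kappa W_it_i^2/2$. Moreover $t_i^2\le2(X_i^\top\theta^{(i)})^2+2h_i|\delta_i|^2$. Using (A.1) and (A.4),

$$\mathbb E|R_3|\le C(1+u^2)\sum_ih_i\,\mathbb E[W_i|c^\top X_i|]+C|c|N^3\,\mathbb P(\mathcal G^c)\le C|c|\{B(c)(1+u^2)+N^{-20}\}.$$

*The term $R_2$.* We have $\mathbb E|v_i|\le2\sqrt{h_i}\,\mathbb E[W_i|c^\top X_i|]$ and $|v_i|\le2\kappa h|c|$. So (A.1) gives

$$\mathbb E|R_2|\le C|c|\{B(c)+N^{-20}\}.$$

*The term $R_1$.* Since $\mathbb Ev_i=0$, we have $\mathbb ER_1=0$. Taking expectations in (A.3) proves part 3.

For part 4 we bound $\mathbb ER_1^2$ by a double replacement argument, as in the theory of algorithmic stability (Bousquet and Elisseeff, 2002). Let $f_i=v_i^\top\theta^{(i)}$ and $f_{ij}=v_i^\top\theta^{(ij)}$, where both $Z_i$ and $Z_j$ are replaced in $\theta^{(ij)}$.

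For $i\ne j$, the variable $f_{ij}$ does not depend on $Z_j$, while $f_j$ and $f_{ji}$ have mean zero when integrated over $Z_j$. The same holds with $i$ and $j$ exchanged. Hence

$$\mathbb E[f_if_j]=\mathbb E[(f_i-f_{ij})(f_j-f_{ji})]\le\tfrac12\mathbb E(f_i-f_{ij})^2+\tfrac12\mathbb E(f_j-f_{ji})^2 .$$

The pair $(\theta^{(i)},\theta^{(ij)})$ is independent of $Z_i$ and has the law of $(\theta,\theta^{(j)})$. Therefore

$$\sum_{j\ne i}\mathbb E(f_i-f_{ij})^2\le\mathbb E[v_i^\top(\mathbb E\Gamma)v_i]\le C\,\mathbb E|v_i|^2 .$$

We also have

$$\mathbb E|v_i|^2\le\kappa h\,\mathbb E[W_i(c^\top X_i)^2],\qquad\mathbb E(v_i^\top b)^2\le\kappa hu^2\,\mathbb E[W_i(c^\top X_i)^2].$$

Combining these bounds with (A.4) and $J=I$ gives $\mathbb ER_1^2\le Ch(1+u^2)|c|^2$. Since $N^{-20}\le\sqrt h$, part 4 follows from (A.3). ∎

## Appendix B: Proofs of Lemmas 3–4

### B.1 Proof of Lemma 3

On $\mathcal D$ we have $\hat J^{(i)}\succeq(\frac12-\kappa h)I\succeq I/4$, so the modified sample lies in $\mathcal D_0$. Applying (5.4) to that sample,

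$$|\delta_i|\le8|\Psi^{(i)}(\theta)-\Psi(\theta)|\le C\sqrt{h_i}\,(1+\|\theta\|_{\mathcal X}),$$

because the two maps differ only in their $i$th summand.

Now suppose also that $\|\theta\|_{\mathcal X}\le1$. Then $|\delta_i|^2\le Ch$ and $\|\theta^{(i)}\|_{\mathcal X}\le2$. Since $\Psi^{(i)}(\theta^{(i)})=0$,

$$\Psi(\theta^{(i)})=\psi_iX_i-\tilde\psi_i\tilde X_i,\qquad\psi_i=s\xi_i+\varphi_i(X_i^\top\theta^{(i)}),$$

where $\tilde\psi_i$ is defined in the same way from $\tilde Z_i$. By (A1) and (5.1), $\psi_i^2\le C(\xi_i^2+W_i)$ and $\tilde\psi_i^2\le C(\tilde\xi_i^2+\tilde W_i)$.

Let $Q=\sum_j\varphi_j'(X_j^\top\theta)X_jX_j^\top\succeq I/4$. Expanding $\Psi$ around its zero $\theta$,

$$\Psi(\theta^{(i)})=Q\delta_i+\sum_je_{ij}X_j,\qquad|e_{ij}|\le\tfrac12\kappa W_j(X_j^\top\delta_i)^2 .$$

Fix a unit vector $c$ and put $z=Q^{-1}c$. Then $|z|\le4$, and $z$ depends neither on $i$ nor on the copies. We obtain

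$$c^\top\delta_i=\psi_i\,z^\top X_i-\tilde\psi_i\,z^\top\tilde X_i-\sum_je_{ij}\,z^\top X_j .$$

Square each term, apply $\tilde{\mathbb E}$, and sum over $i$. The first term contributes at most $C$ by the definition of $\mathcal D$, and the second at most $C$ by (A3). For the third, the Cauchy–Schwarz inequality gives

$$\Big(\sum_je_{ij}z^\top X_j\Big)^2\le C\Big(\sum_jW_j(X_j^\top\delta_i)^2\Big)\Big(\sum_jW_j(z^\top X_j)^2(X_j^\top\delta_i)^2\Big).$$

The first factor is at most $6\kappa|\delta_i|^2\le Ch$. Consequently,

$$c^\top\Gamma c\le C+Ch\sum_jW_j(z^\top X_j)^2\,X_j^\top\Gamma X_j\le C+Ch^2\|\Gamma\| .$$

The norm $\|\Gamma\|$ is finite and $Ch^2\le1/2$. Taking the supremum over $c$ gives $\|\Gamma\|\le2C$. ∎

### B.2 Proof of Lemma 4

We may assume $\mathbb Ef=0$. Then $f\le L$, $V(f)\le nL^2$, and $m(\mu)=\mathbb Ee^{\mu f}\ge1$. The modified logarithmic Sobolev inequality (Boucheron et al., 2013, Theorem 6.15) implies that, for $\mu>0$,

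$$\mu m'(\mu)-m(\mu)\log m(\mu)\le\mu^2\,\mathbb E[V(f)e^{\mu f}].$$

For $\mu\le\lambda$, the right side is at most $\mu^2\{vm(\mu)+nL^2\varepsilon e^{\lambda L}\}\le2v\mu^2m(\mu)$. Thus $(\mu^{-1}\log m(\mu))'\le2v$. Integrating from zero gives $\log m(\lambda)\le2v\lambda^2$, and Markov's inequality finishes the proof. ∎

## Appendix C: Proofs of the remaining results

### C.1 Proofs of Corollaries 1–2 and Theorem 3

The centered summands of $K(c,S)$ are independent and bounded by $2\kappa\sigma(c)\sqrt h$. By the Berry–Esseen theorem, $-K(c,S-\mathbb ES)/\tau(c)$ is within Kolmogorov distance $C\sqrt h$ of $\mathcal N(0,1)$. Put $t=(\sqrt h+B(c))^{1/2}$. By (3.2) and Markov's inequality,

$$\mathbb P\{|c^\top\hat\theta+K(c,S)|>t\tau(c)\}\le Ct+3N^{-2}.$$

Since $N^{-2}\le Ct$ and $\Phi$ is Lipschitz, Corollary 1 follows.

By the Cauchy–Schwarz inequality and $\sum_i\mathbb E[W_iK(c,X_i)^2]=\sigma(c)^2$, we have $B(c)^2\le\sum_ih_i^2\,\mathbb EW_i$. For a fixed design $\sum_ih_i\,\mathbb EW_i=p$, so $B(c)^2\le hp$. The second claim of Corollary 2 follows from Definition 2, because all $h_i$ and $\sigma(x)^2$ lie in $[h/\kappa,h]$.

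For Theorem 3, normalize $J=I$. The bounds (5.2) and $h\log N\to0$ give $\|\hat J-I\|\to0$ in probability. By (A2) and (3.1), with probability tending to one, $\rho_i''(X_i^\top\hat\theta)=W_i\{1+o(1)\}$ uniformly in $i$. Hence $\hat\sigma(c)/\sigma(c)\to1$ in probability, and Corollary 1 applies. ∎

### C.2 Proof of Theorem 2

If (i) holds, then $B\to0$, $\Delta=0$ and $\tau=\sigma$. Theorem 1 and Corollary 1 give (ii).

Suppose that (ii) holds. The supremum in (i) is finite by Corollary 2. Choose $c=c_n\in\mathcal C_n$ with $B(c)$ at least half of it. Take $\beta^*=0$, with $o_i=-\ell_i$ if $K(c,x_i)\ge0$ and $o_i=\ell_i$ otherwise. This pair is admissible.

Write $t_i=x_i^\top\hat\beta$ and $q_i=F(\eta_i+t_i)-F(\eta_i)-W_it_i$. Let $\mathcal A$ be the event that the MLE exists and $\max_i|t_i|\le1/(2a)$. By (ii), $\mathbb P(\mathcal A)\to1$. Define

$$U=-\frac{K(c,S)}{\sigma(c)},\qquad R=U-\frac{c^\top\hat\beta}{\sigma(c)} .$$

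On $\mathcal A$, the likelihood equation $S+J\hat\beta+\sum_iq_ix_i=0$ gives $R=\sigma(c)^{-1}\sum_iq_iK(c,x_i)$.

Also on $\mathcal A$, we have $q_i=F''(\zeta_i)t_i^2/2$, where $\zeta_i$ has the sign of $\eta_i$ and $1/(2a)\le|\zeta_i|\le a+1$. The sign of $F''(\zeta)$ is opposite to that of $\zeta$. Our choice of offsets therefore gives, for a constant $\gamma=\gamma(a)>0$,

$$R\ge\frac{\gamma}{\sigma(c)}\sum_iW_i|K(c,x_i)|\,t_i^2\ge\gamma B(c)\,\Pi\qquad\text{on }\mathcal A,\tag{C.1}$$

where

$$\Pi=\sum_i\pi_i\mathbf 1\{t_i^2\ge h_i\},\qquad\pi_i=\frac{h_iW_i|K(c,x_i)|}{\sigma(c)B(c)} .$$

The $\pi_i$ are deterministic, nonnegative, and sum to one. Since $\mathcal C_n$ contains every $x_i$, (ii) implies $\mathbb E\Pi\to2\Phi(-1)>0.3$. As $\Pi\le1$, it follows that $\mathbb P(\Pi\ge0.15)\ge0.15$ for large $n$.

On the other hand, $U\Rightarrow\mathcal N(0,1)$ by the Berry–Esseen theorem, and $U-R\Rightarrow\mathcal N(0,1)$ by (ii). Thus

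$$\mathbb E[\arctan U-\arctan(U-R)]\to0 .$$

The integrand is bounded, and it is nonnegative on $\mathcal A$. It is bounded away from zero on $\{R\ge t,\ |U|\le M\}$ for any fixed $t,M>0$. Since $U$ is tight, $R\to0$ in probability. By (C.1), this forces $B(c_n)\to0$. ∎

### C.3 Proof of Lemma 1

We may take $\bar w=1$. Let $g$ be the weighted projection of a function $f$ with $\|f\|_\infty\le1$. For $T\subset[d]$, a *$T$-slice* is a set $\{z\in\Omega:z_T=y_T\}$. Let $|g|_T$ be the largest root mean square of $g$ over a $T$-slice. We show by induction on $|T|$ that $|g|_T\le C$. The case $T=[d]$ is the desired bound.

Let $E_U$ average uniformly over the coordinates outside $U$. The Hoeffding decomposition of $g\in\mathcal M$ is

$$g=\sum_{A\in\mathcal F}g_A,\qquad g_A=\sum_{U\subset A}(-1)^{|A\setminus U|}E_Ug .$$

Write $g=g'+g''$, where $g'$ collects the terms with $A\supset T$. If $T=\emptyset$, then $g''=0$.

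If $A\not\supset T$ and $U\subset A$, then $U\cap T$ is a proper subset of $T$. Since $E_Ug$ depends only on the coordinates in $U$, Jensen's inequality gives

$$|E_Ug|_T=|E_Ug|_{U\cap T}\le|g|_{U\cap T}.$$

By induction, $|g''|_T\le C$.

Fix a $T$-slice $\Sigma$. For $A\supset T$, the function $\mathbf 1_\Sigma g_A$ depends only on the coordinates in $A$. Hence $\mathbf 1_\Sigma g'\in\mathcal M$, and this function is orthogonal to $f-g$ in $\ell_2(w)$. That is,

$$\sum_{z\in\Sigma}w_zg'(z)^2=\sum_{z\in\Sigma}w_z\{f(z)-g''(z)\}g'(z).$$

By the Cauchy–Schwarz inequality, $|g'|_T\le a|f-g''|_T\le C$. This completes the induction.

Finally,

$$\sigma(x_y)^2=\max_{0\ne g\in\mathcal M}\frac{g(y)^2}{\sum_zw_zg(z)^2}.$$

For $w\equiv1$, this does not depend on $y$, because $\mathcal M$ is invariant under permutations of the levels of each variable. It then equals $p/|\Omega|$. General weights change it by at most a factor $a$. ∎

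### C.4 The trigonometric Lebesgue constant

Let $w$ be bounded above and below and Hölder with exponent $\gamma$. In Example 3, $w$ is the design density times $F'(\eta^\circ)$. Let $g$ be the $L_2(w)$ projection of $f$ onto trigonometric polynomials of degree $k\ge2$, where $\|f\|_\infty\le1$. Then $\|g\|_2\le C$.

Let $D_k$ be the Dirichlet kernel. Orthogonality gives $D_k*(wg)=D_k*(wf)$, and also $D_k*g=g$. Therefore

$$w(t)g(t)=D_k*(wf)(t)+\int D_k(t-y)\{w(t)-w(y)\}g(y)\,dy .$$

Use $\|D_k\|_1\le C\log k$ and $|D_k(z)|\le C/|z|$ for $|z|\le\pi$, and split the integral at distance $\delta$ from $t$. This gives

$$\|g\|_\infty\le C\log k+C\delta^\gamma\|g\|_\infty+C\delta^{-1}.$$

A sufficiently small fixed $\delta$ yields $\Lambda\le C\log k$. ∎
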